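# A short proof of the recovery guarantee for fast iterative hard thresholding in Hankel matrix completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Wang and Wei proved that fast iterative hard thresholding (FIHT), initialized by resampling and trimming, recovers a sum of $r$ complex exponentials from $O(r^2\log^2 n)$ random samples. We give a short proof that uses only linear algebra and the matrix Bernstein inequality. The key observation is that the difference of two low-rank matrices lies exactly in a tangent space, the one built from the column space of the first and the row space of the second. The proof also improves the dependence on the condition number from $\kappa^6$ to $\kappa^4$. A supplement recovers their guarantee for the one-step initialization, and shows that $O(r^2\log^2 n)$ samples suffice with probability $1-o(1)$ without resampling or trimming.

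## 1. The theorem

### Setting

We use the setting of [1]. The norm $\|\cdot\|$ is the Euclidean or spectral norm. For a linear map on matrices, it is the operator norm induced by the Frobenius norm $\|\cdot\|_F$. A dagger denotes the pseudoinverse. Vector and matrix indices start at $0$.

Let $n\ge3$, $n_1+n_2=n+1$ and $c_s=n/\min(n_1,n_2)$. The Hankel map $\mathcal H:\mathbb C^n\to\mathbb C^{n_1\times n_2}$ is $(\mathcal Hz)_{ij}=z_{i+j}$. The signal is $x_a=\sum_{k=1}^r\alpha_ky_k^a$ with $|y_k|\le1$, so
$$M:=\mathcal Hx=E_1\operatorname{diag}(\alpha)E_2^T,\qquad E_j=(y_k^i)_{0\le i<n_j,\ 1\le k\le r}.$$
We assume that $M$ has rank $r$ and is *$\mu_0$-incoherent*, meaning that $E_j^*E_j\succeq(n_j/\mu_0)I$ for $j=1,2$. This forces $\mu_0\ge1$. Put
$$\kappa=\frac{\sigma_1(M)}{\sigma_r(M)},\qquad \beta=\frac{\mu_0c_sr}{n},\qquad \delta_m=11\sqrt{\frac{\mu_0c_sr\log n}{m}}.$$

The sample $\Omega=(a_1,\dots,a_m)$ consists of independent uniform draws from $\{0,\dots,n-1\}$, and $\mathcal P_\Omega z=\sum_kz_{a_k}e_{a_k}$.

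### The algorithm

For orthogonal projections $P,Q$, write $P^\perp=I-P$ and
$$\Pi_{P,Q}Z=Z-P^\perp ZQ^\perp=PZ+P^\perp ZQ.$$
The *projections of a matrix $X$* are the orthogonal projections $P,Q$ onto the ranges of $X$ and $X^*$. For these, $\Pi_{P,Q}$ is the orthogonal projection onto the tangent space at $X$. Let $\mathcal T_r$ be the rank-$r$ truncated SVD, with ties broken by a fixed rule.

**FIHT** iterates $X_{l+1}=F_\Omega(X_l)$ and outputs $x^{(l)}=\mathcal H^\dagger X_l$, where
$$F_\Omega(X)=\mathcal T_r\,\Pi_{P,Q}\,\mathcal H\Big(z+\frac nm\mathcal P_\Omega(x-z)\Big),\qquad z=\mathcal H^\dagger X,$$
and $P,Q$ are the projections of $X$.

The **one-step initialization** is $S_\Omega=\mathcal T_r(\frac nm\mathcal H\mathcal P_\Omega x)$.

**Trimming** takes a compact SVD $X=U\Sigma V^*$ and scales down to norm $\sqrt\beta$ every row of $U$ or $V$ whose norm exceeds $\sqrt\beta$. If $\hat U,\hat V$ are the results, then $\operatorname{Trim}X=\hat U\Sigma\hat V^*$.

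The **resampled initialization** splits $\Omega$ into consecutive blocks $\Omega_0,\dots,\Omega_L$ of equal size $\hat m=m/(L+1)$ and sets
$$Y_0=S_{\Omega_0},\qquad Y_j=F_{\Omega_j}(\operatorname{Trim}Y_{j-1}),\qquad X_0=Y_L.$$
On a block, $\hat m$ replaces $m$ in the formulas.

### Statement

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $0<\varepsilon<1/10$, $t=\sqrt n\log n/(16\varepsilon)$ and $L=\lceil6\log t\rceil$. Suppose that*
$$m\ge C\mu_0c_s\kappa^4r^2\log n\,\log t.\tag{1}$$
*Then, with probability at least $1-(L+2)n^{-2}$, FIHT with the resampled initialization satisfies*
$$\|x^{(l)}-x\|\le(\varepsilon+2\delta_m)^l\,\|X_0-M\|_F\qquad\text{for all }l\ge0.$$
*The rate $\varepsilon+2\delta_m$ is less than $1$, and it is at most $10\varepsilon$ when*
$$m\ge6\varepsilon^{-2}\mu_0c_sr\log n.\tag{2}$$

This contains the main theorem of [1] (Theorem 2, "Guarantee II"). That theorem has the same algorithm, the same $L$ and rate $10\varepsilon$, with $\kappa^6$ in (1) and failure probability $(2L+3)n^{-2}$.

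Condition (2) is not displayed in [1], where $\varepsilon$ is treated as a numerical constant. For fixed $\varepsilon$ it is absorbed into the constant in (1). The proof in [1] uses the same condition, with $32$ in place of $6$, through its Lemma 5. The Appendix shows that some such condition is necessary if $C$ is to be independent of $\varepsilon$.

## 2. Previous work and what is new

To my knowledge, the simplest known proof of this theorem is the original one of Cai, Wang and Wei [1]. It adapts the analysis of Riemannian matrix completion by Wei, Cai, Chan and Leung [2], and it quotes results from [2], from Chen and Chi [3], and from Recht [4].

Other guarantees concern different algorithms or models:

- Nuclear norm minimization succeeds with $O(r\log^4n)$ samples [3].
- Projected gradient methods succeed with $O(r^2\log n)$ samples, with a quadratic dependence on $\mu_0c_s$ [6, 7].
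- Hard thresholding has been extended to multichannel signals [8] and to Gaussian measurements [9]. For FIHT with sampled entries, the recent paper [9] still refers to [1].

The proof below keeps the three stages dictated by the algorithm. Two observations remove most of the work inside them.

**The error is exactly tangent.** If $P$ projects onto the range of $X$ and $Q_\star$ onto the range of $M^*$, then $X-M=\Pi_{P,Q_\star}(X-M)$. This is the projector form of the familiar identity $AB^*-A_\star B_\star^*=A(B-B_\star)^*+(A-A_\star)B_\star^*$. In [1], the error is split into tangent and normal parts at $X$, and each part needs its own restricted isometry theorem. Here one estimate covers the whole error.

**The last stage needs only the triangle inequality.** The prescribed $L$ rounds already reduce the error to $O(\varepsilon\sigma_r(M)/n)$. At that scale, the trivial bound $n$ on the norm of the sampling error operator is enough.

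| Ingredient of [1] (arXiv numbering) | In the proof of Theorem 1 |
|---|---|
| Three concentration estimates: initialization, tangent isometry, asymmetric isometry (Lemmas 2, 5, 9) | One Bernstein computation (Lemma 1) |
| Bound on repeated samples (Lemma 4) | Not needed |
| Transfer of the isometry to nearby tangent spaces (Lemma 8) | Triangle inequality |
| Two error expansions, with seven terms in all | One inequality with two terms (Lemma 2) |
| Curvature and trimming lemmas quoted from [2] (Lemmas 6, 10) | Proved directly in a few lines (Lemmas 2, 3) |

Section 3 is the entire proof of Theorem 1. Section 4 treats the one-step initialization and is not needed for it.

Besides standard linear algebra, we use one result.

**Matrix Bernstein inequality** (Tropp [5, Theorem 1.6]). *Let $Z_k$ be finitely many independent, mean-zero, $p\times q$ random matrices with $\|Z_k\|\le R$. Suppose that $\|\sum_k\mathbb EZ_kZ_k^*\|\le v$ and $\|\sum_k\mathbb EZ_k^*Z_k\|\le v$. Then for $u\ge0$,*
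$$\mathbb P\Big(\Big\|\sum_kZ_k\Big\|\ge u\Big)\le(p+q)\exp\Big(-\frac{u^2/2}{v+Ru/3}\Big).$$

## 3. Proof of Theorem 1

Scale $x$ so that $\sigma_r(M)=1$. Then $\|M\|=\kappa$ and $\|M^\dagger\|=1$. A matrix of rank at most $r$ at distance less than $1$ from $M$ has rank exactly $r$.

Let $P_\star,Q_\star$ be the projections of $M$, and let $\Pi_\star=\Pi_{P_\star,Q_\star}$. We have $P_\star=E_1(E_1^*E_1)^{-1}E_1^*$, and likewise for $Q_\star$ with $\overline{E_2}$. The rows of $E_1$ and $E_2$ have squared norm at most $r$, so
$$\|P_\star e_i\|^2\le\beta,\qquad\|Q_\star e_j\|^2\le\beta.\tag{3}$$
Call an orthogonal projection $P$ *flat* if $\|Pe_i\|^2\le4\beta$ for all $i$.

Let $w_a$ be the length of the $a$-th antidiagonal. The matrices $H_a=\mathcal He_a/\sqrt{w_a}$ are orthonormal. Define the sampling error operator
$$\mathcal E=\mathcal H\Big(I-\frac nm\mathcal P_\Omega\Big)\mathcal H^\dagger=\sum_a\xi_a\langle\,\cdot\,,H_a\rangle H_a,\qquad \xi_a=1-\frac nm\#\{k:a_k=a\}.$$
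For every sample, $\|\mathcal E\|=\max_a|\xi_a|\le n$. Since $x=\mathcal H^\dagger M$, the algorithm reads
$$S_\Omega=\mathcal T_r(M-\mathcal EM),\qquad F_\Omega(X)=\mathcal T_r\,\Pi_{P,Q}\big(M+\mathcal E(X-M)\big).\tag{4}$$
By the Eckart–Young–Mirsky theorem, $\mathcal T_rW$ is at least as close to $W$ as $M$ is. Hence
$$\|\mathcal T_rW-M\|\le2\|W-M\|,\qquad\|\mathcal T_rW-M\|_F\le2\|W-M\|_F.\tag{5}$$

**Lemma 1 (sampling).** *Let $\delta_m\le1$, and fix flat projections $P,Q,P',Q'$. Each of the following holds with probability at least $1-n^{-2}$:*

(a) $\|\Pi_{P,Q}\,\mathcal E\,\Pi_{P',Q'}\|\le\delta_m$;

(b) $\|S_\Omega-M\|_F\le3\sqrt r\,\kappa\,\delta_m$.

*Proof.* Let $B_0,\dots,B_{n-1}$ be $p\times q$ matrices with $p+q\le n^2$ and
$$\|B_a\|\le8\beta,\qquad\sum_aB_aB_a^*\preceq8\beta I,\qquad\sum_aB_a^*B_a\preceq8\beta I.\tag{6}$$
The matrices $Z_k=nB_{a_k}-\sum_aB_a$ have mean zero and sum to $-m\sum_a\xi_aB_a$. Bernstein's inequality with $R=16n\beta$, $v=8mn\beta$ and $u=m\delta_m$ gives
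$$\mathbb P\Big(\Big\|\sum_a\xi_aB_a\Big\|\ge\delta_m\Big)\le n^2\exp\Big(-\frac{3m\delta_m^2}{80n\beta}\Big)\le n^{-2}.$$
It remains to choose the $B_a$.

(a) Regard $f_a=\Pi_{P,Q}H_a$ and $g_a=\Pi_{P',Q'}H_a$ as vectors of length $n_1n_2\le n^2/2$. Take $B_a=f_ag_a^*$, so that $\sum_a\xi_aB_a$ is the operator in (a).

The nonzero entries of $H_a$ lie in distinct rows and columns. So $\|PH_a\|_F^2$ is an average of numbers $\|Pe_i\|^2$, and similarly for $\|H_aQ\|_F^2$. Thus
$$\|f_a\|^2\le\|PH_a\|_F^2+\|H_aQ\|_F^2\le8\beta.$$
Also $\sum_af_af_a^*\preceq I$, because the $H_a$ are orthonormal. The same bounds hold for the $g_a$, and (6) follows.

(b) Take $B_a=x_a\mathcal He_a/\kappa$, so that $\sum_a\xi_aB_a=\mathcal EM/\kappa$. By (3) and $M=P_\star MQ_\star$, the entries of $M/\kappa$ have modulus at most $\beta$, and its rows and columns have squared norm at most $\beta$. The two sums in (6) are diagonal matrices listing these squared norms, so (6) holds.

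When $\|\mathcal EM\|\le\kappa\delta_m$, (4) and (5) give $\|S_\Omega-M\|\le2\kappa\delta_m$. The matrix $S_\Omega-M$ has rank at most $2r$, which gives (b). ∎

**Lemma 2 (one step).** *Let $X$ have rank $r$ and projections $P,Q$, and let $d=\|X-M\|_F$. Then*
$$\|F_\Omega(X)-M\|_F\le2\|P^\perp MQ^\perp\|_F+2\|\Pi_{P,Q}\,\mathcal E\,\Pi_{P,Q_\star}\|\,d.\tag{7}$$
*Moreover,*
$$\|P^\perp MQ^\perp\|_F\le d^2,\qquad\|P^\perp P_\star\|_F=\|P_\star^\perp P\|_F=\tfrac1{\sqrt2}\|P-P_\star\|_F\le d,\tag{8}$$
*and the second statement in (8) also holds for $Q,Q_\star$.*

*Proof.* Since $P^\perp X=0$ and $MQ_\star^\perp=0$, we have $P^\perp(X-M)Q_\star^\perp=0$. That is, $X-M=\Pi_{P,Q_\star}(X-M)$. Therefore
$$\Pi_{P,Q}\big(M+\mathcal E(X-M)\big)-M=-P^\perp MQ^\perp+\Pi_{P,Q}\,\mathcal E\,\Pi_{P,Q_\star}(X-M),$$
and (7) follows from (4) and (5).

The matrices $P^\perp M=P^\perp(M-X)$ and $MQ^\perp=(M-X)Q^\perp$ have Frobenius norm at most $d$. The inequalities in (8) now follow from $M=MM^\dagger M$, $P_\star=MM^\dagger$ and $Q_\star=M^\dagger M$. The three quantities claimed to be equal all have square $r-\operatorname{tr}(PP_\star)$. ∎

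**Lemma 3 (trimming).** *Let $X$ have rank $r$, with $d=\|X-M\|_F\le1/2$. Then $\hat X=\operatorname{Trim}X$ has rank $r$, its projections $\hat P,\hat Q$ are flat, and*
$$\|\hat X-M\|_F\le4\kappa d,\qquad\|\hat P^\perp M\hat Q^\perp\|_F\le4\kappa d^2.$$

*Proof.* Write $X=U\Sigma V^*$ and $P=UU^*$. Trimming moves each row of $U$ to the nearest point of the ball of radius $\sqrt\beta$. By (3), the rows of $P_\star U$ lie in that ball. So by (8),
$$\|U-\hat U\|_F\le\|U-P_\star U\|_F=\|P_\star^\perp P\|_F\le d.$$
Likewise $\|V-\hat V\|_F\le d$.

All $r$ singular values of $\hat U$ and of $\hat V$ are therefore at least $1/2$. So $\hat X$ has rank $r$, and the rows of $\hat P=\hat U\hat U^\dagger$ and $\hat Q=\hat V\hat V^\dagger$ have norm at most $2\sqrt\beta$. This is flatness.

Shrinking rows cannot increase the spectral norm, so $\|\hat V\|\le1$. Also $\|\Sigma\|\le\kappa+d\le\frac32\kappa$. The first bound follows from
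$$\|\hat X-X\|_F=\|(\hat U-U)\Sigma\hat V^*+U\Sigma(\hat V-V)^*\|_F\le3\kappa d.$$

Finally, $\|\hat P^\perp P\|_F=\|\hat P^\perp(U-\hat U)\|_F\le d$, so
$$\|\hat P^\perp P_\star\|_F\le\|\hat P^\perp P\|_F+\|P^\perp P_\star\|_F\le2d.$$
Likewise $\|Q_\star\hat Q^\perp\|_F\le2d$. The second bound follows from $M=P_\star MQ_\star$. ∎

**Proof of Theorem 1.** Since $n\ge3$ and $\varepsilon<1/10$, we have $\log t>1/6$, so $L+1\le18\log t$. For a large enough absolute constant $C$, (1) then gives
$$\delta_m\le\delta_{\hat m}\le\frac1{1200\,\kappa^2\sqrt r}.$$
We use Lemma 1 a total of $L+2$ times, which accounts for the failure probability. Put $d_j=\|Y_j-M\|_F$.

*Stage 1: the start.* Lemma 1(b) for $\Omega_0$ gives $d_0\le1/(400\kappa)$.

*Stage 2: resampling.* Suppose that $d_{j-1}\le1/(400\kappa)$. By Lemma 3, the projections $\hat P,\hat Q$ of $\operatorname{Trim}Y_{j-1}$ are flat. They are determined by $\Omega_0,\dots,\Omega_{j-1}$. Condition on these blocks, and apply Lemma 1(a) to $\Omega_j$ with the projections $\hat P,\hat Q,\hat P,Q_\star$. Then (7) and Lemma 3 give
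$$d_j\le8\kappa(d_{j-1}+\delta_{\hat m})\,d_{j-1}\le d_{j-1}/2.$$
By induction, and since $2^{-L}\le t^{-2}\le256\varepsilon^2/n$,
$$\|X_0-M\|_F=d_L\le\frac{256\,\varepsilon^2}{400\,n}\le\frac{\varepsilon}{14n}.$$

*Stage 3: FIHT.* Lemma 1(a) for the full sample gives $\|\Pi_\star\mathcal E\Pi_\star\|\le\delta_m$. The rest is deterministic, so it does not matter that $X_0$ depends on $\Omega$.

Let $X$ have rank $r$ and projections $P,Q$. Write $d=\|X-M\|_F$, $\Pi=\Pi_{P,Q}$ and $\Pi'=\Pi_{P,Q_\star}$. We have
$$(\Pi-\Pi_\star)Z=(P-P_\star)ZQ_\star^\perp+P^\perp Z(Q-Q_\star),$$
and $(\Pi'-\Pi_\star)Z$ is the first term alone. So (8) gives
$$\|(\Pi-\Pi_\star)Z\|_F\le3d\|Z\|,\qquad\|(\Pi'-\Pi_\star)Z\|_F\le3d\|Z\|.\tag{9}$$
Since $\|Z\|\le\|Z\|_F$ and $\|\mathcal E\|\le n$, the triangle inequality gives $\|\Pi\mathcal E\Pi'\|\le\delta_m+6nd$. If $d\le\varepsilon/(14n)$, then (7) and (8) yield
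$$\|F_\Omega(X)-M\|_F\le2(d+\delta_m+6nd)\,d\le(\varepsilon+2\delta_m)\,d.$$
The factor is less than $1$, so by induction this applies to every $X_l$.

Finally, $\|x^{(l)}-x\|\le\|X_l-M\|_F$ because $\|\mathcal H^\dagger\|\le1$, and (2) gives $2\delta_m\le22\varepsilon/\sqrt6<9\varepsilon$. ∎

## 4. Supplement: the one-step initialization

Inequality (7) also gives the other guarantee of [1], together with a bound that appears to be new.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $0<\varepsilon<1/10$ and $0<\eta<1$. FIHT started at $X_0=S_\Omega$ satisfies $\|x^{(l)}-x\|\le(10\varepsilon)^l\|X_0-M\|_F$ for all $l\ge0$:*

(a) *with probability at least $1-3n^{-2}$, if*
$$C\varepsilon^{-2}\mu_0c_s\kappa r\sqrt n\log^{3/2}n\le m\le8n\log n;$$

(b) *with probability at least $1-3\eta-2n^{-2}$, if*
$$m\ge C\varepsilon^{-2}\mu_0c_s\kappa^2r^2\log n\,\big(c_s+\log n+\eta^{-1}\log\eta^{-1}\big).$$

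Part (a) is Theorem 1 ("Guarantee I") of [1]. The upper bound on $m$ is implicit there, since that proof requires every index to be drawn at most $8\log n$ times.

Part (b) addresses the suggestion in [1, Section 5] that the $\sqrt n$ bound might be improved. Take $\eta=(\log n)^{-1/2}$, with $\mu_0,c_s,\kappa,\varepsilon^{-1}$ bounded. Then $O(r^2\log^2n)$ samples suffice with probability $1-o(1)$, without resampling or trimming. The failure probability is larger than in Theorem 1, so (b) does not replace that theorem.

The proof uses the *spectral* norm on the right side of (9), together with $\|H_a\|=w_a^{-1/2}$. The benefit of a sampling basis with small spectral norm is familiar from the work of Gross [10].

*Proof.* Keep the normalization $\sigma_r(M)=1$, and let
$$\Lambda=\frac nm\sum_{k=1}^m\frac1{w_{a_k}}.$$

**Claim.** If a number $\lambda\ge1$ satisfies
$$m\ge132^2\,\varepsilon^{-2}\mu_0c_s\kappa^2r^2\lambda\log n,\tag{10}$$
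then the conclusion fails with probability at most $2n^{-2}+\mathbb P(\Lambda>\lambda)$.

Condition (10) says that $12\kappa\sqrt{r\lambda}\,\delta_m\le\varepsilon$. By Lemma 1, outside an event of the stated probability we have
$$\Lambda\le\lambda,\qquad\|\Pi_\star\mathcal E\Pi_\star\|\le\varepsilon,\qquad\sqrt\lambda\,\|X_0-M\|_F\le\varepsilon/4.$$
Let $\mathcal AZ=\sqrt{n/m}\,(\langle Z,H_{a_k}\rangle)_{k\le m}$. Then $\mathcal E=\mathcal H\mathcal H^\dagger-\mathcal A^*\mathcal A$, where $\mathcal H\mathcal H^\dagger$ is an orthogonal projection. In particular, $\|\mathcal A\Pi_\star\|^2\le1+\varepsilon\le2$.

Take $X,d,\Pi,\Pi'$ as in Stage 3, and suppose that $s:=d\sqrt\lambda\le\varepsilon/4$. Bounding the operator norm by the Hilbert–Schmidt norm and using (9), we get
$$\|\mathcal A(\Pi-\Pi_\star)\|^2\le\frac nm\sum_k\|(\Pi-\Pi_\star)H_{a_k}\|_F^2\le9d^2\Lambda\le9s^2.$$
The same holds for $\Pi'$. Expanding $\Pi\mathcal H\mathcal H^\dagger\Pi'$ and $(\mathcal A\Pi)^*(\mathcal A\Pi')$ around $\Pi_\star$, as in [1, Lemma 8], gives
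$$\|\Pi\mathcal E\Pi'\|\le\varepsilon+6d+6\sqrt2\,s+9s^2\le\varepsilon+15s.$$
By (7) and (8), $\|F_\Omega(X)-M\|_F\le2(\varepsilon+16s)d\le10\varepsilon d$. The Claim follows by induction.

It remains to bound $\Lambda$. Since $w_a=\min(a+1,\,n-a,\,n/c_s)$,
$$h:=\sum_a\frac1{w_a}=c_s+2\sum_{i=2}^{n/c_s}\frac1i\le c_s+2\log n.$$
For $\tau>0$, put $W_k=\min(1,\tau/w_{a_k})$. Then $\mathbb Ee^{W_k}\le1+2\mathbb EW_k\le e^{2\tau h/n}$. By Markov's inequality, $\sum_kW_k\le2m\tau h/n+u$ with probability at least $1-e^{-u}$. If every $w_{a_k}\ge\tau$, then $\Lambda=\frac n{m\tau}\sum_kW_k$. Hence
$$\mathbb P\Big(\Lambda>2h+\frac{nu}{m\tau}\Big)\le e^{-u}+\mathbb P\big(\min_kw_{a_k}<\tau\big).\tag{11}$$
We apply the Claim with $\lambda=2h+nu/(m\tau)$.

(a) Take $\tau=1$ and $u=2\log n$. The right side of (11) is $n^{-2}$. Since $m\le8n\log n$, we have $m\lambda\le50c_sn\log^2n$. So (10), multiplied by $m$, follows by squaring the assumed lower bound on $m$.

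(b) Take $\tau=\eta n/m$ and $u=\log\eta^{-1}$. Since $m\ge c_s$, we have $\tau\le n/c_s$, so at most $2\tau$ indices satisfy $w_a<\tau$. The right side of (11) is therefore at most $\eta+2\tau m/n=3\eta$. Here $\lambda=2h+\eta^{-1}\log\eta^{-1}$, so (10) follows from the hypothesis. ∎

## Appendix: the dependence on $\varepsilon$

We show that (1) alone, with $\kappa^4$ or $\kappa^6$, cannot give the rate $10\varepsilon$ with a constant $C$ independent of $\varepsilon$. We may assume that $C$ is at least the constant of Theorem 1.

Let $n$ be a large prime, and take $n_1=r=1$, $x=(1,\dots,1)$ and $\varepsilon=n^{-2}$. Then $\mu_0=\kappa=\beta=1$, $c_s=n$ and $L=O(\log n)$. Choose $m=(L+1)\hat m=O(n\log^2n)$ satisfying (1) and not divisible by $n$.

With probability tending to $1$, all the $Y_j$ are nonzero, by Stages 1 and 2. Here $\mathcal T_1$ and trimming act as the identity, and so does the tangent projection at any nonzero matrix. By (4), the error of $Y_0$ has coordinates $-\xi_a$, and each later step multiplies the coordinates of the error by the numbers $\xi_a$ of the sample in use.

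Since $n$ divides neither $m$ nor $\hat m$, all these numbers have modulus at least $1/m$. Hence $X_0\ne M$, and
$$\|x^{(1)}-x\|\ge\frac1m\|X_0-M\|_F>10\varepsilon\,\|X_0-M\|_F.$$
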